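\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aff}{\mathrm{Aff}(\mathbb{C})}
\newcommand{\Aut}{\mathrm{Aut}^+(\Gamma)}
\newcommand{\Mod}{\mathrm{Mod}(S)}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{C})}

\title{An elementary proof of ergodicity on $\Aff$-characters.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Ghazouani's theorem that the mapping class group of a closed oriented surface of genus $g\geq 2$ acts ergodically on its variety of $\Aff$-characters. The proof treats all genera at once. It uses neither homogeneous dynamics nor the structure theory of subgroups of $\SL$.
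\end{abstract}

\section*{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq 2$, with fundamental group $\Gamma$. The mapping class group $\Mod$ acts on conjugacy classes of representations of $\Gamma$ in a Lie group. For compact connected groups this action is ergodic on each component, by work of Goldman \cite{Gold} and of Pickrell and Xia \cite{PX}. Ghazouani considered the group $\Aff$ of affine transformations of the complex line, and the space $\chi$ of conjugacy classes of representations $\Gamma\to\Aff$ with non-abelian image. He proved the following, where ergodicity refers to the Lebesgue measure class.

\begin{theorem}[Ghazouani \cite{Gha1}]\label{main}
For every $g\geq 2$, the group $\Mod$ acts ergodically on $\chi$.
\end{theorem}

Taking the linear part of a representation makes $\chi$ a fiber bundle over $(\C^*)^{2g}\setminus\{1\}$. In \cite{Gha1}, ergodicity on the base comes from the surjection $\Mod\to\mathrm{Sp}(2g,\Z)$ and Moore's ergodicity theorem for this lattice. On the fibers, the action of separating Dehn twists is computed from the intersection pattern of the curves. It is then analyzed with J{\o}rgensen's inequality and the classification of closed subgroups of $\SL$, first in genus $2$ and then in higher genus. The sequel \cite{Gha2} describes orbit closures, using Ratner's theorem.

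We keep the division into base and fibers, but need none of these tools. In both steps we show that an invariant set is preserved, up to null sets, by all translations.

\begin{itemize}
\item On the base, three mapping classes change only two coordinates, on which they act by translations of $(\C^*)^2$. By Kronecker's theorem, these translations almost always generate a dense subgroup. This observation replaces Moore's theorem.

\item We do not divide by conjugation, so our fibers are vector spaces. For suitable linear parts, a separating twist and one of its conjugates generate a dense subgroup of $\SL$ on a plane, and fix a complement. An invariant set is then preserved by the translations of this plane, and it only remains to see that such planes span the fiber.
\end{itemize}

\noindent Apart from basic measure theory and topology, we quote only the theorems of Kronecker and of Dehn--Nielsen--Baer.

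Several ingredients are borrowed. The use of two separating twists with linear part close to $1$ is Ghazouani's idea. Lemma \ref{calcul} is an algebraic version of his computation in \cite[Section 3]{Gha1}; see also \cite{CP} and \cite[Lemma 3.3]{BFS}. The iteration that opens the proof of Lemma \ref{dense} is the one behind Shimizu's lemma \cite{Shi}. The method of letting Dehn twists act as ergodic translations on slices goes back to Goldman \cite{Gold}.

\medskip

\noindent The following conventions hold throughout.

\begin{itemize}
\item $\Gamma=\langle a_1,b_1,\dots,a_g,b_g \mid \delta_1\cdots\delta_g=1\rangle$, where $\delta_i=[a_i,b_i]=a_ib_ia_i^{-1}b_i^{-1}$. Indices are taken modulo $g$.
\item $\Aut$ is the group of automorphisms of $\Gamma$ acting trivially on $\mathrm{H}_2(\Gamma,\Z)$. The Dehn--Nielsen--Baer theorem \cite[Theorem 8.1]{FM} identifies $\Mod$ with $\Aut/\mathrm{Inn}(\Gamma)$.
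\item A subset of a manifold is \emph{null} if it has Lebesgue measure zero in every chart, and \emph{conull} if its complement is null. A diffeomorphism $h$ \emph{almost preserves} $E$ if $hE$ and $E$ differ by a null set.
\item An action of a countable group by diffeomorphisms is \emph{ergodic} if every invariant measurable set is null or conull. It suffices to test Borel sets: modify the set by a null set to make it Borel, then intersect its translates.
\end{itemize}

\section{Representations and mapping classes.}

\subsection{The space of representations.}\label{space}

We write a representation as $\rho=(\alpha,\lambda)$, where $\rho(\gamma)(z)=\alpha(\gamma)z+\lambda(\gamma)$. The linear part $\alpha$ belongs to $\mathrm{Hom}(\Gamma,\C^*)=(\C^*)^{2g}$. The commutator of two affine maps is a translation:
\begin{equation}\label{comm}
[Az+U,\;Bz+V]=z+(1-B)U-(1-A)V .
\end{equation}
So the translation parts $\lambda$ compatible with $\alpha$ form a vector space $Z_\alpha$. Evaluation on the generators identifies it with the subspace of $\C^{2g}$ given by
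\begin{equation}\label{relation}
\sum_{i=1}^g\lambda(\delta_i)=0,\quad\text{where}\quad
\lambda(\delta_i)=(1-\alpha(b_i))\lambda(a_i)-(1-\alpha(a_i))\lambda(b_i).
\end{equation}
The representations with $\alpha\neq1$ therefore form a vector bundle $\mathcal{R}$ of rank $2g-1$ over $(\C^*)^{2g}\setminus\{1\}$. An automorphism $\phi$ of $\Gamma$ acts by precomposition, and maps $Z_\alpha$ linearly onto $Z_{\alpha\circ\phi}$.

Representations with $\alpha=1$ are abelian. An element of $\mathcal{R}$ is abelian exactly when it fixes a point of $\C$, that is, when $\lambda\in\C(1-\alpha)$. Conjugation by $z\mapsto pz+q$ replaces $\lambda$ with $p\lambda+q(1-\alpha)$. Thus $\chi$ is the bundle of projective spaces $\mathrm{P}(Z_\alpha/\C(1-\alpha))$, and the quotient map is a surjective submersion from a conull open subset of $\mathcal{R}$. A Borel subset of $\chi$ is null if and only if its preimage is null. Hence \emph{it is enough to prove that $\Aut$ acts ergodically on $\mathcal{R}$.}

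\subsection{Some automorphisms of $\Gamma$.}

Put $w_i=b_i^{-1}a_{i+1}$ and consider the following substitutions, in which generators that are not mentioned are fixed:
\begin{align*}
\tau_i&:\ a_i\mapsto a_ib_i;\\
\tau_i'&:\ b_i\mapsto b_ia_i;\\
T_i&:\ a_i\mapsto\delta_ia_i\delta_i^{-1},\quad b_i\mapsto\delta_ib_i\delta_i^{-1};\\
\sigma_i&:\ a_i\mapsto w_ia_i,\quad b_{i+1}\mapsto w_ib_{i+1},\\
&\phantom{:}\ \ a_j\mapsto w_ia_jw_i^{-1},\quad b_j\mapsto w_ib_jw_i^{-1}\quad\text{for } j\neq i,i+1.
\end{align*}
Each substitution fixes the word that it inserts ($b_i$, $a_i$, $\delta_i$ or $w_i$). So it is an automorphism of the free group, whose inverse inserts the inverse word. The first three fix every $\delta_j$. The last one conjugates by $w_i$ each of the three factors of
$$\delta_i\delta_{i+1}=(a_ib_ia_i^{-1})\cdot w_i\cdot(b_{i+1}a_{i+1}^{-1}b_{i+1}^{-1}),$$
as well as every $\delta_j$ with $j\neq i,i+1$. All four thus preserve the conjugacy class of the relator, and define elements of $\Aut$.

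\subsection{Dense subgroups.}

We will use the following standard fact several times.

\begin{lemma}\label{transitive}
Let a connected Lie group $G$ act smoothly and transitively on a manifold $M$. A Borel set $E\subset M$ that is almost preserved by every element of a dense subgroup of $G$ is null or conull.
\end{lemma}

\begin{proof}
Let $\omega$ be a smooth compactly supported density on $M$. The function $h\mapsto\int_{hE}\omega=\int_Eh^*\omega$ is continuous on $G$ and constant on a dense subset, so it is constant. As $\omega$ is arbitrary, every $h\in G$ almost preserves $E$. By Fubini's theorem, there is $x\in M$ such that $\mathbf{1}_E(hx)=\mathbf{1}_E(x)$ for almost every $h$. Since $h\mapsto hx$ is a surjective submersion, $\mathbf{1}_E$ is almost everywhere constant.
\end{proof}

\section{Ergodicity on linear parts.}

We use Kronecker's theorem in the following form \cite[Chapter VII, \S1]{Bou}: a subgroup of $\R^p\times(\R/\Z)^q$ is dense unless some non-zero continuous homomorphism to $\R/\Z$ vanishes on it.

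\begin{lemma}\label{kronecker}
For almost every $(X,Y)\in(\C^*)^2$, the elements $(X,1)$, $(1,Y)$ and $(Y,X^{-1})$ generate a dense subgroup of $(\C^*)^2$.
\end{lemma}

\begin{proof}
Identify $\C^*$ with $\R\times\R/\Z$ by $z\mapsto(\log|z|,\frac{1}{2\pi}\arg z)$, and write $X=(x,x')$ and $Y=(y,y')$ with $x,x',y,y'$ real. Outside a null set, these four numbers are algebraically independent over $\Q$. A continuous homomorphism $(\C^*)^2\to\R/\Z$ is a linear form with coefficients $(\xi,m,\eta,n)\in\R\times\Z\times\R\times\Z$. If it vanishes on our three elements, there are integers $j,k,l$ with
$$\xi x+mx'=k,\qquad \eta y+ny'=l,\qquad \xi y+my'-\eta x-nx'=j.$$
Multiply the last equation by $xy$ and use the first two to eliminate $\xi$ and $\eta$:
$$(k-mx')\,y^2+(my'-nx'-j)\,xy-(l-ny')\,x^2=0.$$
Algebraic independence forces $j=k=l=m=n=0$, and then $\xi=\eta=0$.
\end{proof}

\begin{proposition}\label{base}
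The group $\Aut$ acts ergodically on $\mathrm{Hom}(\Gamma,\C^*)=(\C^*)^{2g}$.
\end{proposition}

\begin{proof}
Let $E$ be an invariant Borel set. Fix $i$ and put $X=\alpha(b_i)$, $Y=\alpha(a_{i+1})$. The automorphisms $\tau_i$, $\tau'_{i+1}$ and $\sigma_i$ multiply the pair of coordinates $(\alpha(a_i),\alpha(b_{i+1}))$ by
$$(X,1),\qquad(1,Y),\qquad(Y/X,Y/X)$$
respectively. They fix the other $2g-2$ coordinates, which include $X$ and $Y$ because $g\geq2$. The group generated by these three pairs contains $(Y,X^{-1})$. By Lemmas \ref{kronecker} and \ref{transitive}, almost every slice of $E$ obtained by fixing the other coordinates is null or conull in $(\C^*)^2$.

So $E$ is almost preserved by all translations of $(\C^*)^{2g}$ in the two coordinates $\alpha(a_i)$ and $\alpha(b_{i+1})$. As $i$ varies, these translations generate $(\C^*)^{2g}$, and Lemma \ref{transitive} shows that $E$ is null or conull.
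\end{proof}

\section{Ergodicity on translation parts.}

\subsection{Two separating twists.}

The automorphisms $T_i$ and $T_i'=\sigma_iT_i\sigma_i^{-1}$ fix every linear part, so they act linearly on each $Z_\alpha$. Put $\delta_i'=\sigma_i(\delta_i)$.

Let $u_i=u_i^\alpha\in Z_\alpha$ be equal to $1-\alpha$ on $a_i$ and $b_i$, and to $0$ on the other generators. In the representation $(\alpha,u_i)$, the generators $a_i$ and $b_i$ fix the point $1$ and the others fix the point $0$. In particular every $\delta_j$ is sent to the identity. Put also
$$v_i=u_i^{\beta}\circ\sigma_i^{-1}\in Z_\alpha,\qquad\text{where }\beta=\alpha\circ\sigma_i .$$

\begin{lemma}\label{calcul}
Let $X=\alpha(b_i)$ and $Y=\alpha(a_{i+1})$.
\begin{enumerate}
\item $\lambda\circ T_i=\lambda+\lambda(\delta_i)\,u_i$ and $\lambda\circ T_i'=\lambda+\lambda(\delta_i')\,v_i$ for all $\lambda\in Z_\alpha$.
\item $u_i(\delta_i)=v_i(\delta_i')=0$, and $v_i(\delta_j)=0$ for $j\neq i,i+1$.
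\item $u_i(\delta_i')=(1-X^{-1})(1-Y)$ and $v_i(\delta_i)=-(1-X)(1-Y^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Precomposition by $T_i$ conjugates the images of $a_i$ and $b_i$ by the translation $z\mapsto z+\lambda(\delta_i)$, which gives the first formula. For the second, apply the first to $\lambda\circ\sigma_i\in Z_\beta$ and compose with $\sigma_i^{-1}$.

\smallskip
\noindent 2. The representations $(\alpha,u_i^\alpha)$ and $(\beta,u_i^\beta)$ kill every $\delta_j$. Moreover $\sigma_i^{-1}(\delta_i')=\delta_i$, and $\sigma_i^{-1}(\delta_j)$ is conjugate to $\delta_j$ for $j\neq i,i+1$.

\smallskip
\noindent 3. In both of these representations the images of $a_i$ and $b_i$ commute, so $\sigma_i^{\pm1}(\delta_i)=[w_i^{\pm1}a_i,b_i]$ has the same image as $[w_i^{\pm1},b_i]$. We have
$$[w_i,b_i]=[b_i^{-1},a_{i+1}],\qquad[w_i^{-1},b_i]=[a_{i+1}^{-1},b_i].$$
Since $\sigma_i$ fixes $b_i$ and $a_{i+1}$, both representations send $b_i^{\pm1}$ to $X^{\pm1}z+1-X^{\pm1}$ and $a_{i+1}^{\pm1}$ to $Y^{\pm1}z$. Formula \eqref{comm} now gives the two values.
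\end{proof}

\subsection{A criterion for density.}

Call a complex number $t$ \emph{admissible} if $0<|t|<1$ and $\arg t\notin\pi\Q$.

\begin{lemma}\label{dense}
If $t$ is admissible, the matrices
$$P=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad Q=\begin{pmatrix}1&0\\t&1\end{pmatrix}$$
generate a dense subgroup of $\SL$.
\end{lemma}

\begin{proof}
Let $H$ be the closure of this subgroup. If $h\in H$ has first column $(p,q)$, then $H$ contains
\begin{equation}\label{conj}
hPh^{-1}=\begin{pmatrix}1-pq&p^2\\-q^2&1+pq\end{pmatrix}.
\end{equation}
Put $h_0=Q$ and $h_{n+1}=h_nPh_n^{-1}$. The first columns satisfy $(p_0,q_0)=(1,t)$ and
$$(p_{n+1},q_{n+1})=(1-p_nq_n,\,-q_n^2).$$
By induction $|q_n|=|t|^{2^n}$ and $|p_n|\leq1/(1-|t|)$, so $(p_n,q_n)\to(1,0)$. The distance from $\arg q_n$ to $\pi\Z$ is never zero, and it doubles at the next step whenever it is at most $\pi/4$. It therefore exceeds $\pi/4$ infinitely often, and along a subsequence $q_n/|q_n|$ tends to some $\zeta\notin\R$.

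Let $s\in\R$ and $k_n=\lfloor s/|q_n|\rfloor$. Along this subsequence, the first column $(p_n+k_nq_n,q_n)$ of $P^{k_n}h_n$ tends to $(1+s\zeta,0)$. Passing to the limit in \eqref{conj}, we see that the additive group
$$D=\Big\{z\in\C\ \Big|\ \begin{pmatrix}1&z\\0&1\end{pmatrix}\in H\Big\}$$
contains $(1+s\zeta)^2$ for all real $s$. So it contains $(1+s\zeta)^2-(1-s\zeta)^2=4s\zeta$, and then $(1+s\zeta)^2-1-2s\zeta=s^2\zeta^2$. Hence $D\supset\R\zeta+\R\zeta^2=\C$.

Thus $H$ contains all upper unitriangular matrices. Conjugation by $\left(\begin{smallmatrix}0&1\\t&0\end{smallmatrix}\right)$ exchanges $P$ and $Q$, so $H$ contains the lower ones too. Together they generate $\SL$.
\end{proof}

\subsection{From planes to the whole fiber.}

With $X=\alpha(b_i)$ and $Y=\alpha(a_{i+1})$ as above, define
$$t_i(\alpha)=u_i(\delta_i')\,v_i(\delta_i)=-\frac{(1-X)^2(1-Y)^2}{XY}.$$

\begin{proposition}\label{fiber}
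If $t_1(\alpha),\dots,t_g(\alpha)$ are admissible, the group generated by all the $T_i$ and $T_i'$ acts ergodically on $Z_\alpha$.
\end{proposition}

\begin{proof}
Let $E\subset Z_\alpha$ be an invariant Borel set. Fix $i$ and put
$$\Pi_i=\C u_i+\C v_i,\qquad K_i=\{\lambda\in Z_\alpha\mid\lambda(\delta_i)=\lambda(\delta_i')=0\}.$$
Since $u_i(\delta_i)=v_i(\delta_i')=0$ and $t_i(\alpha)\neq0$, the space $\Pi_i$ is a plane and $Z_\alpha=\Pi_i\oplus K_i$. By Lemma \ref{calcul}, $T_i$ and $T_i'$ fix $K_i$ pointwise and preserve $\Pi_i$. In the basis $(u_i,\,v_i/v_i(\delta_i))$ of $\Pi_i$, their matrices are $P$ and $Q$ with $t=t_i(\alpha)$. As $\SL$ is transitive on $\C^2\setminus\{0\}$, Lemmas \ref{dense} and \ref{transitive} show that $E$ is null or conull in each plane parallel to $\Pi_i$. So $E$ is almost preserved by translation by any vector of $\Pi_i$.

By Lemma \ref{transitive}, it remains to check that the planes $\Pi_i$ span $Z_\alpha$. Let $\lambda\in Z_\alpha$. Recall that $v_i(\delta_i)\neq0$ and that $v_i(\delta_j)=0$ for $1\leq j<i\leq g-1$. Subtracting multiples of $v_1,\dots,v_{g-1}$ in this order, we may assume that $\lambda$ vanishes on $\delta_1,\dots,\delta_{g-1}$, and hence on $\delta_g$. By \eqref{relation}, each pair $(\lambda(a_i),\lambda(b_i))$ is then a multiple of $(1-\alpha(a_i),1-\alpha(b_i))$, a vector which is non-zero because $t_i(\alpha)\neq0$. So $\lambda$ is a linear combination of the $u_i$.
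\end{proof}

\section{Proof of the main theorem.}

Each $t_i$ is a non-constant holomorphic function on $(\C^*)^{2g}$ that vanishes at $\alpha=1$. The preimage under $t_i$ of a real line is null, being the zero set of a non-zero real analytic function. Hence $t_1(\alpha),\dots,t_g(\alpha)$ are admissible for almost every $\alpha$ in a neighborhood of $1$.

Let $E\subset\mathcal{R}$ be an $\Aut$-invariant Borel set. Let $F_0$ (respectively $F_1$) be the set of $\alpha\neq1$ for which $E\cap Z_\alpha$ is null (respectively conull) in $Z_\alpha$. These sets are measurable by Fubini's theorem, and they are invariant because $\Aut$ acts by linear isomorphisms between fibers. By Proposition \ref{fiber}, at least one of them has positive measure. By Proposition \ref{base}, that one is conull. Fubini's theorem then shows that $E$ is null or conull.

So $\Aut$ acts ergodically on $\mathcal{R}$. By Section \ref{space}, this proves Theorem \ref{main}. \qed

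\end{document}
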